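\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}

\newcommand{\area}{\operatorname{area}}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\dg}{^{\circ}}
\def\F{{\cal F}}
\def\P{{\cal P}}

\begin{document}
\title{Thue's bound for packings of non-equal discs with an inflation factor below $2$, and an application to discs of nearly equal radii}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study packings of circular discs, of arbitrary radii, in which no disc inflated by a factor $\lambda$ contains the center of another disc. For $\lambda=2$ the density of such a packing is known to be at most $\frac{\pi}{2\sqrt3}$. Pinchasi and Wolansky raised the question whether a smaller factor suffices. We show that $\lambda=1.78$ suffices and that $\lambda=1.773$ does not. The same method gives the bound $\frac{\pi}{2\sqrt3}$ for every packing with radii in $[0.71,1]$. This improves the interval $[0.743,1]$ obtained by Blind in 1969.
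\end{abstract}

\section{Introduction}

A \emph{packing} is a family of closed circular discs in the plane with pairwise disjoint interiors. Its \emph{density} is the upper limit, as $n\to\infty$, of the covered proportion of the ball of radius $n$ around the origin. A packing has \emph{sub-linear radii growth} if the discs contained in this ball have radii $o(n)$. For $\lambda>1$ we call a packing \emph{$\lambda$-separated} if the center of each disc of radius $r$ is at distance at least $\lambda r$ from all other centers.

By the theorem of Thue \cite{Th10} and L. Fejes T\'oth \cite{FT43}, a packing of equal discs has density at most $\frac{\pi}{2\sqrt3}$. For non-equal discs some restriction is needed, since the holes can be filled with smaller discs. Pinchasi and Wolansky \cite{PW14} proved the same bound for locally finite $2$-separated packings with sub-linear radii growth. When the radii are bounded away from $0$ and $\infty$, this is equivalent to an earlier theorem of Fejes T\'oth \cite{FT65} on Minkowski arrangements. For such radii B\"or\"oczky and Szab\'o \cite{BSz02} went further. After rescaling, their theorem says that it is enough for the centers of any two discs of radii $R\ge r$ to be at distance at least $\frac{2}{\sqrt3}R+(2-\frac{2}{\sqrt3})r$. Kadlicsk\'o and L\'angi \cite{KL23} proved a sharp finite version of this result.

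Each of these hypotheses forbids two discs of different radii to touch. There is a good reason for this: three mutually touching discs that are not all equal cover more than $\frac{\pi}{2\sqrt3}$ of the triangle of their centers (see \cite{CP}). For every $\lambda<2$ such triples may occur in a $\lambda$-separated packing, so no estimate of single triangles can give Thue's bound. It was left open in \cite{PW14} whether the factor $2$ can nevertheless be reduced for packings. We show that it can.

\begin{theorem}\label{theorem:main}
Let $\F$ be a $1.78$-separated packing with sub-linear radii growth. Then the density of $\F$ is at most $\frac{\pi}{2\sqrt3}$.
\end{theorem}

Theorem \ref{theorem:main} contains the theorem of \cite{PW14}, and it does not assume local finiteness. It neither implies nor follows from the theorem of \cite{BSz02}. The constant $1.78$ is very close to the best possible one.

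\begin{theorem}\label{theorem:lower}
There is a doubly periodic $1.773$-separated packing whose density is greater than $\frac{\pi}{2\sqrt3}$.
\end{theorem}

Hence the infimum $\lambda^*$ of the factors for which Theorem \ref{theorem:main} is true satisfies
$$
1.773\le\lambda^*\le1.78 .
$$
We do not determine $\lambda^*$ exactly. A natural guess is
$$
\lambda_7=\frac{1}{1-\sin(\pi/7)}=1.76642\ldots,
$$
the largest factor that allows a disc to touch seven others. Theorem \ref{theorem:lower} shows that this guess is false.

The idea behind Theorem \ref{theorem:main} is to charge the excess density of each triangle to its vertices, at a rate that is linear in the angles. The charges cancel at a vertex of six triangles. At a vertex of seven or more they are paid for by the gaps that the separation condition forces. Redistribution among the triangles around a vertex was used for discs of two given sizes by Heppes \cite{H03} and by B\'edaride and Fernique \cite{BF22}. Our proofs need no computer: the numerical inequalities in them are evaluations of elementary functions at specified points.

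\section{Discs of nearly equal radii}

In this section we describe an application of the method to a classical problem of Fejes T\'oth: for which $q$ does every packing with radii in $[q,1]$ have density at most $\frac{\pi}{2\sqrt3}$? Blind \cite{B69} proved that this holds for
$$
q\ge\sqrt{\frac{2\sqrt3-7\tan(\pi/7)}{5\tan(\pi/5)-2\sqrt3}}=0.74299\ldots,
$$
and to the best of our knowledge this bound has not been improved; see \cite{CP} and the survey \cite{F23}. (The value $0.702$ attributed to Blind in \cite{PW14} appears to be a misprint.) In the other direction, Connelly and Pierre \cite{CP} showed that it fails for $q<0.6585\ldots$, and they conjectured that this value is the truth. The analogous question for packings whose contact graph is a triangulation was recently settled by Zhang \cite{Z26}.

\begin{theorem}\label{theorem:ratio}
Every packing with radii in $[0.71,1]$ has density at most $\frac{\pi}{2\sqrt3}$.
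\end{theorem}

A packing as in Theorem \ref{theorem:ratio} is $1.71$-separated, which by Theorem \ref{theorem:lower} is not enough by itself. We therefore prove the lemmas of Section \ref{sec:main} for all $1.71$-separated packings, and in Section \ref{sec:ratio} we combine them with Euler's relation.

\section{Proof of Theorem \ref{theorem:main}}\label{sec:main}

Let $D_1,\ldots,D_m$ be a finite $1.71$-separated packing with centers $O_i$ and radii $r_i$. Let $B_i$ be the inflation of $D_i$ by a factor of $\frac43$ around $O_i$, and let $U=\bigcup_i B_i$. Under the hypothesis of Theorem \ref{theorem:main} or of Theorem \ref{theorem:ratio} we will show that
\begin{equation}\label{eq:finite}
\area(U)\ge2\sqrt3\sum_i r_i^2 .
\end{equation}

This is enough. Indeed, fix one center of $\F$. It lies outside the $1.71$-inflation of every other disc, so the discs meeting the ball of radius $n$ have radii $O(n)$. They then lie in a ball of radius $O(n)$, and so their radii are $o(n)$. Applying \eqref{eq:finite} to finite sets of these discs, we see that their total area is at most $\frac{\pi}{2\sqrt3}\cdot\pi(n+o(n))^2$.

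A slight dilation of the set of centers, followed by a much smaller perturbation, preserves our hypotheses and changes $\area(U)$ arbitrarily little. We may thus assume general position: no three centers are collinear, no two of the circles $\partial B_i$ are tangent, no three of them meet in a point, and no point has the same power with respect to four of them.

\subsection*{Decomposing the union}

We use the decomposition of a union of discs into a core and a shell. It goes back to Fejes T\'oth \cite{FT67}; see also \cite{E95,KL23}.

Let $\cell(D_i)$ be the set of points of $B_i$ whose power with respect to $B_i$ is not larger than their power with respect to any other $B_j$. The cells are convex and they tile $U$. The point $O_i$ is interior to its cell, because it lies in no other $B_j$.

The boundary of $\cell(D_i)$ consists of arcs of $\partial B_i$ and of straight edges. Each arc spans a \emph{sector} of $B_i$. Each edge is shared with some $\cell(D_j)$ and is perpendicular to $O_iO_j$. An endpoint $V$ of this edge is of one of two kinds. If $V\in\partial B_i\cap\partial B_j$, we call $O_iO_jV$ a \emph{shell triangle}. Otherwise $V$ belongs also to a third cell, $\cell(D_k)$, and we call $O_iO_jO_k$ a \emph{core triangle}.

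\begin{observation}\label{obs:decomposition}
The areas of the core triangles, shell triangles and sectors add up to $\area(U)$. Their angles at each center $O_i$ add up to $2\pi$.
\end{observation}

\begin{proof}
Split each cell into its sectors and the triangles $O_iVV'$ over its edges. Let the edge $VV'$ be shared with $\cell(D_j)$, and let its line meet $O_iO_j$ at $H$. Then $O_iVV'$ is a signed sum of the right triangles $O_iHV$ and $O_iHV'$, where $O_iHV$ is counted positively if the edge leaves $V$ in the direction of $H$. Together with $O_jHV$ this gives a signed copy of $O_iO_jV$.

For a shell triangle the sign is positive, since the edge lies in the common chord of $B_i$ and $B_j$, whose midpoint is $H$. If $V$ belongs also to $\cell(D_k)$, then the sign is positive exactly when $V$ and $O_k$ are on the same side of $O_iO_j$. Hence the three signed triangles at $V$ add up to $O_iO_jO_k$, both in area and in their angles at the centers.
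\end{proof}

Notice that if two edges of $\cell(D_i)$ are separated only by an arc, then the angle between their outer normals consists of two shell angles and the angle of a sector.

Every point of $B_j$ is seen from $O_i$ within an angle of $\arcsin\frac{4/3}{1.71}<51.5\dg$ from $O_j$. Therefore \emph{the angles of a shell triangle at its two centers are less than $51.5\dg$, and all angles of a core triangle are less than $103\dg$.} (We often give angles in degrees, but in formulas they are measured in radians.)

\begin{lemma}\label{lemma:shell}
A shell triangle with angles $\alpha_i,\alpha_j$ at $O_i,O_j$ has area at least $0.59(\alpha_ir_i^2+\alpha_jr_j^2)$. A sector of $B_i$ with angle $\alpha$ has area at least $0.59\,\alpha r_i^2$.
\end{lemma}

\begin{proof}
The sector has area $\frac89\alpha r_i^2$. For $0\le\alpha\le60\dg$ we have $\alpha\le\frac12(3-\cos\alpha)\sin\alpha$, because the difference of the two sides has derivative $\frac12(2\cos\alpha-1)(1-\cos\alpha)\ge0$.

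Let the triangle have base $d=|O_iO_j|\ge r_i+r_j$ and height $y$. Then $r_i\sin\alpha_i=r_j\sin\alpha_j=\frac34y$ and $r_i\cos\alpha_i+r_j\cos\alpha_j=\frac34d$. Hence
$$
\alpha_ir_i^2+\alpha_jr_j^2\le\frac{3y}{8}\Big(3(r_i+r_j)-\frac34d\Big)\le\frac{27}{16}\cdot\frac{yd}{2},
$$
and $0.59\cdot\frac{27}{16}<1$.
\end{proof}

Define
$$
w_s(\theta)=\frac1{\sqrt3}+s\Big(\theta-\frac\pi3\Big),\qquad w(\theta)=w_{0.59}(\theta)=0.59\,\theta-\eta,
$$
where $\eta=0.59\frac\pi3-\frac1{\sqrt3}=0.040496\ldots$. The values of $w$ at the three angles of any triangle add up to $\sqrt3$. The \emph{surplus} of a core triangle $T$ is
$$
\sigma(T)=\area(T)-\sum_{O_i\in T}w(\theta_i)r_i^2,
$$
where the sum is over the vertices of $T$ and $\theta_i$ is the angle at $O_i$. Let $k_i$ be the number of core triangles at $O_i$. Since $0.59\cdot2\pi=2\sqrt3+6\eta$, Observation \ref{obs:decomposition} and Lemma \ref{lemma:shell} give
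\begin{equation}\label{eq:basic}
\area(U)-2\sqrt3\sum_ir_i^2\ \ge\ \eta\sum_i(6-k_i)r_i^2+\sum_T\sigma(T).
\end{equation}

\subsection*{Estimating the surplus}

For a triangle with inradius $\varrho$ put $x_i=\varrho\cot(\theta_i/2)$. These are the radii of the three mutually touching discs centered at its vertices. The same parametrization is used in \cite{CP}.

\begin{observation}\label{obs:tangent}
If both sides at $O_i$ have length at least $L$, then $x_i\ge L(1-\sin\frac{\theta_i}2)$. The function $\tan\frac\theta2\,(1-\sin\frac\theta2)$ is increasing on $(0,75\dg]$.
\end{observation}

\begin{proof}
We have $x_i=\frac12(b+c-a)$, where $b,c$ are the sides at $O_i$. For fixed $\theta_i$ this is non-decreasing in $b$ and in $c$, and $b=c=L$ gives the first statement. The derivative of the function has the sign of $1-\sin\frac\theta2-\sin^2\frac\theta2$, which is positive on $(0,75\dg]$.
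\end{proof}

The next lemma treats touching discs. Part (b) will be used in Section \ref{sec:lower}.

\begin{lemma}\label{lemma:tight}
Let $T$ be a triangle.
\begin{itemize}
\item[(a)] If all its angles are at most $75\dg$, then $\area(T)\ge\sum w_{0.59}(\theta_i)x_i^2$.
\item[(b)] If all its angles are at least $50\dg$, then $\area(T)\le\sum w_{0.578}(\theta_i)x_i^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $t=\tan\frac\theta2$ and
$$
h_s(\theta)=t-\frac1{\sqrt3}-\Big(\theta-\frac\pi3\Big)\big(s+(2-3s)t^2\big).
$$
We have $\area(T)=\sum x_i^2\tan\frac{\theta_i}2$, $x_i\tan\frac{\theta_i}2=\varrho$ and $\sum(\theta_i-\frac\pi3)=0$. Therefore
$$
\area(T)-\sum w_s(\theta_i)x_i^2=\sum x_i^2h_s(\theta_i),
$$
and it remains to find the sign of $h_s$.

The function $g=h_s/(s+(2-3s)t^2)$ vanishes at $60\dg$. With $z=\sqrt3\,t$ and $b=2-3s$, its derivative has the sign of
$$
(3+z^2)(3s+2bz-bz^2)-2(3s+bz^2)^2=(z-1)p_s(z),
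$$
where
\begin{align*}
p_{0.59}(z)&=0.9558-0.4242z+0.1242z^2-0.3358z^3,\\
p_{0.578}(z)&=0.811512-0.784488z+0.124488z^2-0.407512z^3 .
\end{align*}
Both cubics are decreasing, and $p_{0.59}(1)>0>p_{0.578}(1)$.

For $s=0.59$ the function $g$ therefore decreases up to $60\dg$, then increases, and then decreases. Since $h_{0.59}(75\dg)>6\cdot10^{-5}$, we get $h_{0.59}\ge0$ on $(0,75\dg]$. For $s=0.578$ it decreases, then increases up to $60\dg$, and then decreases. Since $h_{0.578}(50\dg)<-6\cdot10^{-5}$, we get $h_{0.578}\le0$ on $[50\dg,180\dg)$.
\end{proof}

For a core triangle put $\delta_i=x_i-r_i$. As the discs do not overlap, $\delta_i+\delta_j\ge0$ for any two of its vertices. In particular at most one $\delta_i$ is negative.

\begin{lemma}\label{lemma:acute}
Let $T$ be a core triangle with all angles at most $75\dg$. If $O_j$ is a vertex of $T$ and $0\le\delta\le\delta_j$, then
$$
\sigma(T)\ge\min\{\delta(c\varrho-\sqrt3\,\delta),\ 0.4\varrho^2\},
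$$
where $c=1.87$ if $46\dg\le\theta_j\le52\dg$, and $c=1.75$ otherwise. In particular $\sigma(T)\ge0$.
\end{lemma}

\begin{proof}
Scale so that $\varrho=1$. All angles lie in $[30\dg,75\dg]$. Let $\omega(\theta)=w(\theta)\cot\frac\theta2$. We claim that
$$
0.95\le\omega\le1.025\ \text{ on }[30\dg,75\dg],\qquad\omega\ge1.01\ \text{ on }[46\dg,52\dg].
$$
Indeed, $w(\theta)-C\tan\frac\theta2$ is concave for $C>0$. So the lower bounds follow from the values $1.001$, $1.020$, $1.014$, $0.953$ (rounded down) of $\omega$ at $30\dg$, $46\dg$, $52\dg$, $75\dg$. For $C=1.025$ the maximum is attained where $\tan^2\frac\theta2=\frac{1.18}{1.025}-1$, and it is less than $-0.001$.

Let $O_k,O_l$ be the other two vertices, with $\delta_l\le\delta_k$, and put $e=\max(0,-\delta_l)$. Then $\delta_j,\delta_k\ge e$. By the separation, $1.71\,r_l\le x_l+\min(x_j,x_k)$. One of $\theta_j,\theta_k$ is at least $52.5\dg$, so
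$$
e\le\frac{\cot26.25\dg-0.71\cot37.5\dg}{1.71}<0.65 .
$$
Put $d=\min(\delta_j,0.65)\ge e$. Then $r_j\le x_j-d$, $r_k\le x_k-e$ and $r_l\le x_l+e$. Write $w_i,\omega_i$ for the values of $w,\omega$ at $\theta_i$. By Lemma \ref{lemma:tight}(a),
\begin{align*}
\sigma(T)\ge\sum w_i(x_i^2-r_i^2)
&\ge2\omega_jd-w_jd^2+2(\omega_k-\omega_l)e-(w_k+w_l)e^2\\
&\ge d\,(2\omega_j-0.15-\sqrt3\,d)\ \ge\ P(d),
\end{align*}
where $P(d)=d(c-\sqrt3\,d)$. The function $P$ is concave and $P(0.65)>0.4$. Either $\delta\le d\le0.65$ or $d=0.65$, and in both cases $P(d)\ge\min\{P(\delta),0.4\}$.
\end{proof}

Triangles with a large angle are handled by a different estimate.

\begin{lemma}\label{lemma:large}
Consider three discs of a $\lambda$-separated packing, where $\lambda=1+q\le2$. Let the triangle of their centers have angles $\alpha\le\beta\le\gamma$, with opposite sides $a,b,c$ and with radii $r_\alpha,r_\beta,r_\gamma$ at the corresponding vertices. Let $f(\theta)$ be either $0.59\,\theta$ or $w(\theta)$, and suppose that $f(\alpha)>0$. Put $W=f(\alpha)+f(\beta)$ and $C=w(\gamma)$. Then
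$$
f(\alpha)r_\alpha^2+f(\beta)r_\beta^2+Cr_\gamma^2\le\frac{ab}{\lambda^2}\max\{W+q^2C,\ C+q^2W\}.
$$
\end{lemma}

\begin{proof}
The function $f(\theta)/\sin\theta$ increases on $(0,\frac\pi2)$, so $f(\alpha)b\le f(\beta)a$. Hence
$$
f(\alpha)b^2+f(\beta)a^2-Wab=(b-a)\big(f(\alpha)b-f(\beta)a\big)\le0 .
$$
From $r_\alpha,r_\gamma\le b/\lambda$ and $r_\alpha+r_\gamma\le b$ we get $\lambda^2(r_\alpha^2+r_\gamma^2)\le(1+q^2)b^2$. Combining this with $\lambda^2r_\alpha^2\le b^2$ gives
$$
\lambda^2(r_\alpha^2+\tau r_\gamma^2)\le(1+\tau q^2)b^2\qquad(0\le\tau\le1).
$$
The same holds with $r_\beta$ and $a$ in place of $r_\alpha$ and $b$. Take $\tau=\min(C/W,1)$ and add these two inequalities with weights $f(\alpha)$ and $f(\beta)$. Finally add $C-\tau W$ times the inequality $\lambda^2r_\gamma^2\le ab$.
\end{proof}

\subsection*{Concluding the proof}

From now until the end of this section the packing is $1.78$-separated. Put
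$$
\theta^+=2\arcsin\frac{0.78}{1.78}=51.97\ldots\dg,\qquad\theta^-=2\pi-6\theta^+ .
$$
Then $\theta^+-\theta^->0.0671$ in radians. Let $\chi(\theta)$ be $0$ for $\theta\le\theta^-$, be $1$ for $\theta\ge\theta^+$, and be linear in between.

\begin{claim}\label{claim:count}
If some angles have sum at most $2\pi$, then the values of $\chi$ at these angles have sum at most $6$.
\end{claim}

\begin{proof}
This is clear if at most six of the angles exceed $\theta^-$. If seven or more do, then the sum is at most $(2\pi-7\theta^-)/(\theta^+-\theta^-)=6$.
\end{proof}

\begin{lemma}\label{lemma:key}
Every core triangle satisfies $\sigma(T)\ge\eta\sum_{O_i\in T}(1-\chi(\theta_i))r_i^2$.
\end{lemma}

\begin{proof}
We distinguish two cases according to the largest angle $\gamma$ of $T$.

\medskip
\noindent{\bf Case 1.} $75\dg\le\gamma\le103\dg$.
Here $\chi(\gamma)=1$, so it is enough to show that
$$
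\tfrac12ab\sin\gamma\ge0.59(\alpha r_\alpha^2+\beta r_\beta^2)+w(\gamma)r_\gamma^2 .
$$
By Lemma \ref{lemma:large}, with $W=0.59(\pi-\gamma)$ and $C=w(\gamma)$, this follows from
$$
\tfrac12\,1.78^2\sin\gamma\ge\max\{W+0.78^2C,\ C+0.78^2W\}.
$$
The left side is concave in $\gamma$ and the right side is convex, so we need only check the endpoints. At $75\dg$ the two sides are $1.530\ldots$ and $1.526\ldots$. At $103\dg$ they are $1.543\ldots$ and $1.502\ldots$.

\medskip
\noindent{\bf Case 2.} $\gamma\le75\dg$.
Scale so that $\varrho=1$. At most one angle is smaller than $\theta^+$. If there is none, we are done by Lemma \ref{lemma:acute}. So let $\theta=\theta_j\in[30\dg,\theta^+)$ and $r=r_j$. We must show that $\sigma(T)\ge\eta(1-\chi(\theta))r^2$.

Put $K(\theta)=1.78(1-\sin\frac\theta2)>1$. Observation \ref{obs:tangent} gives $x_j\ge K(\theta)r$, and so
$$
r\le\frac{\cot(\theta/2)}{K(\theta)},\qquad\delta_j\ge\cot\frac\theta2\,\Big(1-\frac1{K(\theta)}\Big).
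$$
Both right-hand sides are decreasing in $\theta$. We now apply Lemma \ref{lemma:acute} in three ranges.

If $30\dg\le\theta\le40\dg$, then $r\le2.83$ and $\delta_j\ge0.4$. Hence $\sigma(T)\ge0.4>\eta r^2$.

If $40\dg\le\theta\le46\dg$, then $r\le2.35$ and $\delta_j\ge0.18$. Hence $\sigma(T)\ge0.25>\eta r^2$.

If $46\dg\le\theta<\theta^+$, then $r\le2.18$ and $c=1.87$. When $\delta_j\ge0.125$ we get $\sigma(T)\ge0.2>\eta r^2$. When $\delta_j<0.125$ we get $\sigma(T)\ge1.65\,\delta_j$. Now $K(\theta^+)=1$ and $K'\le-0.89\cos\frac{\theta^+}2=-0.8$ on $(0,\theta^+]$, so
$$
\delta_j\ge(K(\theta)-1)r\ge0.8(\theta^+-\theta)r .
$$
Therefore
$$
\eta(1-\chi(\theta))r^2\le\eta\,\frac{\theta^+-\theta}{0.0671}\,r^2\le0.755\,r\delta_j\le1.65\,\delta_j\le\sigma(T).\qedhere
$$
\end{proof}

By Lemma \ref{lemma:key}, the right side of \eqref{eq:basic} is at least $\eta\sum_i\big(6-\sum\chi(\theta)\big)r_i^2$, where the inner sum is over the core angles at $O_i$. By Claim \ref{claim:count} every term is non-negative. This proves \eqref{eq:finite} and Theorem \ref{theorem:main}. \qed

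\section{Proof of Theorem \ref{theorem:lower}}\label{sec:lower}

We start from a triangulated packing with a few, widely spaced, vertices of degrees $5$ and $7$. By Lemma \ref{lemma:tight}(b) each vertex of degree $7$ yields a definite gain in density. The discs near the vertices of degree $5$ violate the separation, but they turn out to be so small that we can discard them.

We use the following known results.
\begin{itemize}
\item[(i)] Every triangulation of the torus is the contact graph of a packing in some flat torus, and the triangles of centers tile this torus (Thurston; see \cite{BS90}).
\item[(ii)] In a triangulated packing of bounded degree, the ratios of adjacent radii are bounded in terms of the degree alone. If all vertices within graph distance $L$ of a disc have degree $6$, then the ratios of its radius to those of its neighbors tend to $1$, uniformly, as $L\to\infty$. These are the Ring Lemma and the Hexagonal Packing Lemma of \cite{RS87}.
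\item[(iii)] A triangulation of the plane on which simple random walk is recurrent is the contact graph of a locally finite packing \cite{HS95}. Every packing with this contact graph is similar to that one \cite[Theorem 1.1]{He99}.
\end{itemize}

For $n=5,7$, glue $n$ sectors of angle $60\dg$ of the triangular lattice around a vertex $o$. The resulting triangulation is recurrent by the Nash-Williams criterion, since only $O(k)$ edges leave the ball of radius $k$ around $o$. Let $\P_n$ be the corresponding packing. By uniqueness, its radii are invariant under the dihedral symmetries of the triangulation. We write $r(v)$ and $O_v$ for the radius and the center of the disc at a vertex $v$.

\begin{claim}\label{claim:five}
The radii in $\P_5$ are unbounded.
\end{claim}

\begin{proof}
We use the linearization of the angle sums from \cite{He99}. Put $u=\log r$. In a triangle of three touching discs, the angles depend only on the differences of the values of $u$. The derivative of the angle at $v$ with respect to $u(v')$ is $\varrho/(r(v)+r(v'))$, which is symmetric and lies in $(0,\frac12)$. Integrating along the path $\tau u$, $0\le\tau\le1$, we get
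$$
2\pi-\frac\pi3\deg v=\sum_{v'\sim v}c_{vv'}\big(u(v')-u(v)\big),\qquad0<c_{vv'}=c_{v'v}<1 .
$$
So $u$ is subharmonic and not constant. The network with conductances $c_{vv'}$ is recurrent, since they are bounded above. Hence $u$ is not bounded above.
\end{proof}

\begin{claim}\label{claim:seven}
In $\P_7$ the neighbors of $o$ have radius $(\lambda_7-1)r(o)$. For adjacent vertices $v,v'\ne o$ we have $r(v')\ge0.774\,r(v)$.
\end{claim}

\begin{proof}
The first statement follows from the symmetry. Let $M$ be the supremum of $r(v)/r(v')$ over adjacent $v,v'\ne o$, and assume that $M>1/0.774$. By (ii), $M$ is attained, and only by finitely many pairs. Among these choose one with $r(v)$ largest.

List the neighbors of $v$ as $v_0,\ldots,v_5$ and those of $v'$ as $v'_0,\ldots,v'_5$, both counterclockwise, with $v_0=v'$ and $v'_3=v$. Then $v_k$ is adjacent to $v'_k$ for every $k$. Suppose that $v$ is not adjacent to $o$. Then $r(v_k)\le Mr(v'_k)$ for every $k$; this holds also if $v'_k=o$, as then $r(v_k)<r(o)$. The angle sums at $v$ and $v'$ are both $2\pi$. They are scale invariant and strictly increasing in the radii of the neighbors, so equality holds for every $k$. In particular $r(v_3)=Mr(v)$, contrary to the choice of $v$.

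Hence $v$ is adjacent to $o$. Scale so that $r(v)=1$. By symmetry the other five neighbors of $v$ have radii $1,a,b,a,1$, in this order. Then $\min(a,b)=1/M<0.774$ and $\max(a,b)\le M\min(a,b)=1$. Two of the angles at $v$ equal $\frac\pi2-\frac\pi7<64.29\dg$. The other four are at most $60\dg$, and two of them are at most $\arccos\frac1{1.774}<55.7\dg$. The sum is less than $360\dg$, a contradiction.
\end{proof}

Take a large $6$-regular triangulation of the torus and flip one edge. This creates four \emph{exceptional} vertices, two of degree $5$ and two of degree $7$. Subdivide every triangle into $N^2$ triangles in the standard way, and realize the result by (i), with largest radius $1$. Below, $o(1)$ refers to $N\to\infty$.

All angles at a largest disc are at most $60\dg$. So either its degree is $7$, or its degree is $6$ and all its neighbors are largest discs too. By connectivity some disc of degree $7$ has radius $1$. Thus the sum $S$ of the squared radii of the two discs of degree $7$ satisfies $1\le S\le2$.

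Rescale the packing so that the disc at an exceptional vertex of degree $n$ is a unit disc. By (ii) and (iii), every subsequential limit as $N\to\infty$ is similar to $\P_n$. So the ratios of radii at bounded graph distance from this vertex converge to those in $\P_n$. By Claim \ref{claim:five} it follows that the discs of degree $5$ have radius $o(1)$.

By (ii), fix $L$ such that the ratio of the smaller to the larger radius is at least $0.774$ on every edge with an endpoint at graph distance at least $L$ from all exceptional vertices. Call a vertex \emph{bad} if it is within graph distance $L+1$ of a vertex of degree $5$. The number of bad vertices is bounded. By (ii), they and their neighbors have radii $o(1)$.

Let $N$ be large, and consider an edge within graph distance $2$ of a vertex that is not bad. By Claim \ref{claim:seven} its ratio is at least $0.773$, unless it contains a vertex of degree $7$. In that case the ratio is $\lambda_7-1+o(1)>0.76$, and the disc of degree $7$ is the larger one.

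\medskip
\noindent{\bf The density.}
In a triangle with no bad vertex all angles are at least $2\arcsin\frac{0.76}{1.76}>50\dg$, and Lemma \ref{lemma:tight}(b) applies with $x_i=r_i$. The remaining triangles contribute $o(1)$. Put $\eta'=0.578\frac\pi3-\frac1{\sqrt3}>0.0279$. The area $A$ of the torus then satisfies
$$
A\le\sum_v\big(2\sqrt3+\eta'(6-\deg v)\big)r(v)^2+o(1)=2\sqrt3\sum_vr(v)^2-\eta'S+o(1).
$$
Now delete the bad discs. Shrink each disc of degree $7$ until its radius is $\frac1{1.773}$ times the distance to the nearest adjacent center, that is, by a factor of $\frac{\lambda_7}{1.773}+o(1)$. This decreases $2\sqrt3\sum r(v)^2$ by
$$
2\sqrt3\Big(1-\frac{\lambda_7^2}{1.773^2}\Big)S+o(1)\le0.0257\,S+o(1).
$$
For large $N$ the sum is still greater than $A$. So the lift of the new packing to the plane has density greater than $\frac{\pi}{2\sqrt3}$.

\medskip
\noindent{\bf The separation.}
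For adjacent discs the condition holds by construction. Let $v$ be a vertex that is not bad and let $v'\ne v$ be a vertex of the lift that is not adjacent to $v$. We show that $|O_vO_{v'}|\ge1.875\,r(v)$, even with the original radii.

Suppose three touching discs have radii $1,y,z$ with all ratios at least $\frac34$. The altitude $h$ from the first center satisfies
$$
h^2=\frac{4yz}{(y+z)^2}(1+y+z)\ge\frac{48}{49}\cdot\frac52>\frac94 .
$$
Hence the star of $v$, the union of the triangles at $v$, contains the disc of radius $\frac32r(v)$ around $O_v$. The same is true for each neighbor of $v$.

The segment $O_vO_{v'}$ meets the boundary of the star of $v$ at a point $Y$. We have $|O_vY|\ge\frac32r(v)$, and $Y$ lies in the disc of some neighbor $v''$ of $v$. If $v'$ is adjacent to $v''$, then $|YO_{v'}|\ge r(v')\ge\frac9{16}r(v)$. Otherwise $O_{v'}$ is outside the star of $v''$, and $|YO_{v'}|\ge\frac12r(v'')\ge\frac38r(v)$. In both cases $|O_vO_{v'}|\ge1.875\,r(v)$. \qed

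\section{Proof of Theorem \ref{theorem:ratio}}\label{sec:ratio}

We return to the notation of Section \ref{sec:main} and prove \eqref{eq:finite} when all radii are in $[0.71,1]$. This time the vertices to be paid for are those with fewer than six core triangles.

\begin{claim}\label{claim:thirty}
If $i,j,k$ are distinct and both $B_j$ and $B_k$ meet $B_i$, then the angle $\varphi=\measuredangle O_jO_iO_k$ is at least $30\dg$.
\end{claim}

\begin{proof}
The gaps between $D_i$ and each of $D_j,D_k$ are at most $\frac23$. Inside each of $D_j,D_k$ take the disc of radius $0.71$ nearest to $O_i$. The centers of these two discs lie on the two rays of the angle, at distances $b,c\le1.71+\frac23$ from $O_i$, with $|b-c|\le\frac23$. As the discs do not overlap, $1.42^2\le(b-c)^2+4bc\sin^2\frac\varphi2$. Hence $\sin^2\frac\varphi2>0.069>\sin^215\dg$.
\end{proof}

Put
$$
\theta^*=2\arcsin\frac1{1.71}=71.57\ldots\dg,\qquad\theta^{**}=2\pi-4\theta^*=73.69\ldots\dg .
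$$
Let $\xi(\theta)$ be $0$ for $\theta\le\theta^*$, be $1$ for $\theta\ge\theta^{**}$, and be linear in between.

\begin{lemma}\label{lemma:ratio}
Every core triangle satisfies $\sigma(T)\ge\frac\eta2\sum_{O_i\in T}\xi(\theta_i)$.
\end{lemma}

\begin{proof}
Let $\alpha\le\beta\le\gamma$ be the angles of $T$. All sides are at least $1.42$, and $\xi(\alpha)=0$.

\medskip
\noindent{\bf Case 1.} $75\dg\le\gamma\le103\dg$.
By Claim \ref{claim:thirty}, $w(\alpha)>0$. Lemma \ref{lemma:large}, with $f=w$, $C=w(\gamma)$ and $W=\sqrt3-C$, gives
$$
\frac{\sigma(T)}{ab}\ge\frac12\sin\gamma-\frac{\max\{W+0.71^2C,\ C+0.71^2W\}}{1.71^2}.
$$
The right side is concave in $\gamma$. It equals $0.0147\ldots$ at $75\dg$ and $0.0155\ldots$ at $103\dg$. So $\sigma(T)\ge0.014\,ab>\frac\eta2$, which suffices if $\beta\le\theta^*$. If $\beta>\theta^*$, then $\alpha<33.5\dg$ and $b=a\sin\beta/\sin\alpha>2.4$. Hence $\sigma(T)>\eta$.

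\medskip
\noindent{\bf Case 2.} $\gamma\le75\dg$.
Observation \ref{obs:tangent}, applied at the largest angle, gives
$$
\varrho\ge1.42\,(1-\sin30\dg)\tan30\dg>0.4 .
$$
If $\gamma\le\theta^*$, we need only $\sigma(T)\ge0$, which is in Lemma \ref{lemma:acute}. If $\beta>\theta^*$, then $\alpha<36.85\dg$. At the vertex $O_j$ of this angle $x_j>3\varrho>1.2$, so $\delta_j>0.2$. Lemma \ref{lemma:acute} with $\delta=0.1$ gives $\sigma(T)>0.05>\eta$.

It remains to treat $\beta\le\theta^*<\gamma$. Number the vertices so that $\theta_1=\gamma$, and let $\bar\delta=\max_i\delta_i$. Then $x_1\ge0.71-\bar\delta$, because $\delta_1+\delta_2\ge0$, and $x_2,x_3\le1+\bar\delta$. The side opposite $\gamma$ is at least $\sin\frac\gamma2$ times the sum of the other two sides. This says that $(x_2+x_3)(1-\sin\frac\gamma2)\ge2x_1\sin\frac\gamma2$, and therefore
$$
\bar\delta\ge1.71\sin\frac\gamma2-1\ge0.0254\,\xi(\gamma).
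$$
The last step holds because the middle expression is concave and increasing, vanishes at $\theta^*$, and exceeds $0.0254$ at $\theta^{**}$.

If $\bar\delta\ge0.035$, then Lemma \ref{lemma:acute} with $\delta=0.035$ gives $\sigma(T)>0.022>\frac\eta2$. Otherwise $\varrho=x_1\tan\frac\gamma2\ge0.675\cdot0.72=0.486$, and Lemma \ref{lemma:acute} with $\delta=0.0254\,\xi(\gamma)$ gives
$$
\sigma(T)\ge0.0254\,\xi(\gamma)\,(1.75\cdot0.486-0.044)\ge0.0204\,\xi(\gamma)\ge\frac\eta2\,\xi(\gamma).\qedhere
$$
\end{proof}

Let $\varphi_i$ be $2\pi$ minus the sum of the core angles at $O_i$. If there are $F$ core triangles, then $\sum k_i=3F$ and $\sum\varphi_i=2\pi m-\pi F$. This gives Euler's relation in the form
$$
\sum_i(6-k_i)=\frac3\pi\sum_i\varphi_i .
$$
Since $\frac12\le r_i^2\le1$, we also have $(6-k_i)r_i^2\ge(6-k_i)-\frac12\max(6-k_i,0)$. Together with Lemma \ref{lemma:ratio}, this shows that the right side of \eqref{eq:basic} is at least $\frac\eta2\sum_iE_i$, where
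$$
E_i=\frac6\pi\varphi_i+\sum\xi(\theta)-\max(6-k_i,0)
$$
and the sum is over the core angles at $O_i$. We check that $E_i\ge0$. This is clear if $k_i\ge6$.

Suppose that $k_i=5$. If $\varphi_i>0$, then two distinct edges of $\cell(D_i)$ are separated only by an arc, and Claim \ref{claim:thirty} gives $\varphi_i\ge\frac\pi6$. If $\varphi_i=0$, then either some core angle has $\xi(\theta)=1$, or
$$
\sum\xi(\theta)\ge\frac{2\pi-5\theta^*}{\theta^{**}-\theta^*}=1 .
$$
In all cases $E_i\ge0$.

Finally, suppose that $k_i\le4$. Then $E_i=6-\sum\big(\frac6\pi\theta-1-\xi(\theta)\big)$. Each term of this sum is at most $\frac32$, since either $\theta\le75\dg$, or $\xi(\theta)=1$ and $\theta<105\dg$. So again $E_i\ge0$.

This proves \eqref{eq:finite}, and with it Theorem \ref{theorem:ratio}. \qed

\end{document}
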